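\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title[A short proof of higher integrability]{A Short Proof of Gradient Higher Integrability for Singular Parabolic Double Phase Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the gradient higher integrability theorems of Kim and Oh for equations modeled on
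\[
u_t-\dv(|Du|^{p-2}Du+a(x,t)|Du|^{q-2}Du)=-\dv(|F|^{p-2}F+a(x,t)|F|^{q-2}F),
\]
where $\frac{2n}{n+2}<p\le2$, $p<q$ and $0\le a(\cdot)\in C^{\alpha,\frac\alpha2}(\Omega_T)$. There is no phase analysis, and the reverse H\"older inequality comes from a single differential inequality in time. The proof works whenever
\[
u\in L^\infty(0,T;L^s(\Omega)),\quad 2\le s\le\infty,\quad\text{and}\quad q\le p+\alpha\Big(\frac p2-\frac n{n+s}\Big).
\]
This range contains that of Kim and Oh and is strictly larger when $p<2<s$. Their additional integrability hypothesis on $F$ is not needed.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec1}

This paper concerns local higher integrability of the gradient for equations whose prototype is
\[
u_t-\dv(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
\]
in $\Omega_T=\Omega\times(0,T)$, where $z=(x,t)$. Throughout, $\Omega\subset\mr^n$ is bounded and open, $n\ge2$, $\frac{2n}{n+2}<p\le2$ and $p<q$. The coefficient $a(\cdot)$ is non-negative and bounded, and for some $\alpha\in(0,1]$ it satisfies
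\[
|a(z_1)-a(z_2)|\le[a]_\alpha\, d(z_1,z_2)^\alpha,\qquad d(z_1,z_2):=\max\{|x_1-x_2|,|t_1-t_2|^{\frac12}\}.
\]

The elliptic double phase problem goes back to Zhikov \cite{Zh}. Its regularity theory holds under the gap bound $\frac qp\le1+\frac\alpha n$, see \cite{ELM,CM1}. For bounded solutions one may assume $q\le p+\alpha$ instead \cite{CM2}, and Ok \cite{Ok} found the intermediate bound $q\le p+\frac{\alpha s}{n+s}$ for solutions in $L^s$.

For the parabolic $p$-Laplace system, higher integrability is due to Kinnunen--Lewis \cite{KL}. Kim--Kinnunen--Moring \cite{KKM} proved it for degenerate double phase systems, see also \cite{KKS}. Kim--S\"arki\"o \cite{KS} treated the singular case under the bound
\[
q\le p+\frac{\alpha\mu}{n+2},\qquad\text{where }\ \mu:=\frac{p(n+2)-2n}{2}\in(0,p].
\]
H\"ast\"o--Ok \cite{HO} gave a simpler and unified proof in these ranges, for generalized Orlicz growth and without a source term. For $p\ge2$, wider gaps for bounded solutions were obtained in \cite{KO1,CGK}, and for solutions in $C(0,T;L^s(\Omega))$ in \cite{KO1}. Further developments can be found in \cite{KOS,Oh,SS}. The singular counterpart of \cite{KO1} is due to Kim--Oh \cite{KO}, and our purpose is to give a short proof of it.

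We study the equation
\begin{equation}\label{eq}
u_t-\dv\mathcal A(z,Du)=-\dv\mathcal B(z,F)\qquad\text{in }\Omega_T.
\end{equation}
Put $H(z,\xi):=\xi^p+a(z)\xi^q$ for $\xi\ge0$. The Carath\'eodory fields $\mathcal A,\mathcal B:\Omega_T\times\mr^n\to\mr^n$ are subject to
\begin{equation}\label{structure}
\begin{gathered}
\mathcal A(z,\zeta)\cdot\zeta\ge\nu H(z,|\zeta|),\\
\max\{|\mathcal A(z,\zeta)|,|\mathcal B(z,\zeta)|\}\le L(|\zeta|^{p-1}+a(z)|\zeta|^{q-1})
\end{gathered}
\end{equation}
with $0<\nu\le L<\infty$, and we always assume $H(\cdot,|F|)\in L^1(\Omega_T)$.

\begin{definition}
A weak solution to \eqref{eq} is a function $u\in C(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$ with $H(\cdot,|Du|)\in L^1(\Omega_T)$ that satisfies \eqref{eq} in the sense of distributions.
\end{definition}

Our assumption is that, for some $s\in[2,\infty]$,
\begin{equation}\label{main}
u\in L^\infty(0,T;L^s(\Omega))\quad\text{and}\quad q\le p+\alpha\Big(\frac p2-\frac n{n+s}\Big).
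\end{equation}
For $s=\infty$, expressions in $s$ are read as limits, so the bound becomes $q\le p+\frac{\alpha p}2$. We write $Q_r(z_0):=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
\[
\data:=(n,p,q,s,\alpha,\nu,L,[a]_\alpha,\diam(\Omega),\|u\|_{L^\infty(0,T;L^s(\Omega))}).
\]

\begin{theorem}\label{thmA}
Let $u$ be a weak solution to \eqref{eq} satisfying \eqref{main}. There are $\varepsilon_0=\varepsilon_0(\data)\in(0,1)$ and $c=c(\data,\|a\|_{L^\infty(\Omega_T)})$ such that
\begin{align*}
&\fint_{Q_r(z_0)}H(z,|Du|)^{1+\varepsilon}\,dz\\
&\quad\le c\left(\fint_{Q_{2r}(z_0)}[H(z,|Du|)+H(z,|F|)+1]\,dz\right)^{\frac{q\varepsilon}\mu}\fint_{Q_{2r}(z_0)}H(z,|Du|)\,dz\\
&\qquad+c\fint_{Q_{2r}(z_0)}H(z,|F|)^{1+\varepsilon}\,dz
\end{align*}
whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.
\end{theorem}

The hypotheses of \cite{KO} are either
\begin{equation}\label{KOb}
u\in L^\infty(\Omega_T),\quad q\le p+\frac{\alpha\mu}2,\quad H(\cdot,|F|)\in L^{\frac{n+2}2}(\Omega_T),
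\end{equation}
in which case we set $s=\infty$, or, for some $s\in[2,\infty)$,
\begin{equation}\label{KOs}
u\in C(0,T;L^s(\Omega)),\quad q\le p+\frac{\alpha\mu s}{2(n+s)},\quad H(\cdot,|F|)\in L^{\frac{s(n+2)}{2(n+s)}}(\Omega_T).
\end{equation}
Each of them implies \eqref{main}, because
\begin{equation}\label{compare}
\Big(\frac p2-\frac n{n+s}\Big)-\frac{\mu s}{2(n+s)}=\frac{n(2-p)(s-2)}{4(n+s)}\ge0.
\end{equation}
We therefore recover both main results of that paper.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{KO}}]\label{thmB}
Let $u$ be a weak solution to \eqref{eq}, and assume \eqref{KOb} or \eqref{KOs}. There are $\varepsilon_0=\varepsilon_0(\data)>0$ and $c=c(\data,\|a\|_{L^\infty(\Omega_T)})$ such that
\begin{align*}
\fint_{Q_r(z_0)}H(z,|Du|)^{1+\varepsilon}\,dz&\le c\left(\fint_{Q_{2r}(z_0)}H(z,|Du|)\,dz\right)^{1+\frac{2q\varepsilon}{p(n+2)-2n}}\\
&\quad+c\left(\fint_{Q_{2r}(z_0)}[H(z,|F|)+1]^{1+\varepsilon}\,dz\right)^{\frac{2q}{p(n+2)-2n}}
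\end{align*}
whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.
\end{theorem}

\begin{remark}
In \cite{KO} the constants depend in addition on $|\Omega_T|$ and on norms of $H(\cdot,|Du|)$ and $H(\cdot,|F|)$. By \eqref{compare}, the gap in \eqref{main} is strictly wider than in \cite{KO} when $p<2<s$. We do not claim that it is sharp.
\end{remark}

\begin{remark}
Theorem \ref{thmB} does not follow from \cite{HO}. The double phase range treated there is the case $s=2$ of \eqref{main}. Moreover, the general theorem there requires $q<p+2\min\{\frac pn,1\}$, which fails for $p=2$, $q=3$ and $n\ge4$.
\end{remark}

The proof in \cite{KO} uses two kinds of intrinsic cylinders and excludes a third case by a priori bounds on the stopping radius. It then proves reverse H\"older inequalities separately in each phase and for different ranges of $s$. Two changes remove this work.

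First, at level $\Lambda$ we define the scaling factor $\lambda$ of the cylinder with center $w$ and radius $\rho$ by
\[
\lambda^p+\big(a(w)+\rho^\alpha\big)\lambda^q=\Lambda .
\]
Because of the term $\rho^\alpha$, intersecting cylinders of comparable radii have comparable shapes, whatever $u$ and the gap may be. So there are no phases, and no bound on the stopping radius is needed. That bound is the only place where \cite{KO} uses the extra integrability of $F$.

Second, we follow a weighted spatial variance of $u(\cdot,t)$ in time. It satisfies a differential inequality, and integrating this once, from a well chosen time, gives the reverse H\"older inequality. This replaces the Caccioppoli inequality, the parabolic Poincar\'e inequalities, the Gagliardo--Nirenberg inequality and the iteration lemma. The only results we quote are textbook ones: the Sobolev--Poincar\'e inequality, the Rellich--Kondrachov theorem, Lebesgue's differentiation theorem and Vitali's convergence theorem.

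Several ingredients are borrowed. The stopping time and covering scheme is that of \cite{KL}. The use of one family of cylinders for both phases, there with scaling fixed by the center, and of mollification in space and time together is due to \cite{HO}. The pointwise bound for the mollified gradient is of the type used in \cite{ELM}; for functions in $C(0,T;L^s(\Omega))$ and $p\ge2$ it appears in \cite{KKO}. Time-dependent weighted means come from Giaquinta--Struwe \cite{GSt}. The oscillation of $a(\cdot)$ is absorbed by an $L^s$ bound as in \cite{Ok,KO}. Radius-dependent scalings, constructed from the solution, occur in \cite{Sch,GSc}. The last step combines Widman's hole filling \cite{Wi} with geometric levels as in \cite{CP}.

Section \ref{sec2} contains the differential inequality and the geometry of the cylinders. We choose the stopping radius in Section \ref{sec3}, prove the reverse H\"older inequality in Section \ref{sec4}, and conclude in Section \ref{sec5}.

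\section{\bf Preliminaries}\label{sec2}

From now on $u$ is a weak solution satisfying \eqref{main}. Constants $c\ge1$ depend only on $\data$, and $c_\delta$ depends also on $\delta$. We abbreviate
\[
f:=H(\cdot,|Du|),\qquad g:=H(\cdot,|F|),\qquad V:=\mathcal A(\cdot,Du)-\mathcal B(\cdot,F),
\]
so that $u_t=\dv V$. By \eqref{structure} and Young's inequality, for $\xi\ge0$ and $\delta\in(0,1]$,
\begin{equation}\label{young}
V\cdot Du\ge\frac\nu2f-cg,\qquad |V|\,\xi\le\delta(f+g)+c_\delta H(z,\xi).
\end{equation}
We fix the exponents
\[
\sigma:=1+\frac ns,\qquad\beta:=\frac{\alpha(2-p)}2,\qquad\chi:=\frac{n+2}{n+1},\qquad\theta:=\frac{2n}{p(n+2)}.
\]
Note that $0\le\beta\le\frac p2$, $1<\chi<\frac n{n-1}$ and $\frac1p\le\theta<1$. The gap bound in \eqref{main} says that $\sigma(q-p+\beta)\le\alpha$. Hence $1<p<q\le3$, and
\begin{equation}\label{gap}
R^\alpha\big(\xi^{q-p}+\xi^{q-p+\beta}\big)\le c\qquad\text{if }0<R\le\diam(\Omega)\text{ and }0\le\xi\le cR^{-\sigma}.
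\end{equation}
It also gives $\frac{q-p}s+\frac1\chi\le\frac1{n+s}+\frac1\chi\le1$. Let $\|\cdot\|_\ell$ denote the $L^\ell$ norm with respect to normalized measure on the ball under consideration. On any ball $B_R\subset\Omega$, H\"older's inequality and \eqref{main} give
\begin{equation}\label{holder}
\|v\|_q^q\le\|v\|_s^{q-p}\|v\|_{\chi p}^p,\qquad R^{-1}\|u(\cdot,t)\|_s\le cR^{-\sigma}
\end{equation}
for every measurable $v$ and almost every $t$.

\subsection{Energy estimates}
We first justify testing the equation with $u$.

\begin{lemma}\label{lem:identity}
The functions $uV$ and $V\cdot Du$ are locally integrable in $\Omega_T$, and
\[
\tfrac12(u^2)_t=\dv(uV)-V\cdot Du
\]
in the sense of distributions.
\end{lemma}

\begin{proof}
By \eqref{holder} and Sobolev's inequality on time slices, $u\in L^q_{\loc}(\Omega_T)$. Since $a(\cdot)$ is bounded, $V\in L^{q/(q-1)}(\Omega_T)$. Let a superscript $h$ denote convolution with $h^{-n-2}\omega(x/h,t/h^2)$, where $0\le\omega\in C_0^\infty(Q_1(0))$ has integral one. Then $u^h_t=\dv V^h$ classically, so the identity holds for $u^h$ and $V^h$. The terms $(u^h)^2$ and $u^hV^h$ converge in $L^1_{\loc}$. It remains to show that $V^h\cdot Du^h\to V\cdot Du$ in $L^1_{\loc}$.

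Let $Q_h(z)\Subset\Omega_T$, $\xi:=|Du^h(z)|$ and $a^-:=\inf_{Q_h(z)}a$. Differentiating the kernel and using \eqref{holder}, we find $\xi\le ch^{-\sigma}$. For $z'\in Q_h(z)$, \eqref{gap} and Jensen's inequality yield
\[
H(z',\xi)\le\xi^p+a^-\xi^q+ch^\alpha\xi^q\le c(\xi^p+a^-\xi^q)\le cf^h(z).
\]
So $|V(z')|\,\xi\le(f+g)(z')+cf^h(z)$ by \eqref{young}. Averaging over $z'$ against the kernel gives
\[
|V^h|\,|Du^h|\le c(f+g)^h.
\]
The right-hand side converges in $L^1_{\loc}$, and $V^h\cdot Du^h\to V\cdot Du$ locally in measure. Vitali's convergence theorem finishes the proof.
\end{proof}

Fix $\phi_0\in C_0^\infty(\mr^n)$ that is positive in $B_2(0)$, vanishes elsewhere, and has mean value one over $B_2(0)$. For $B=B_R(y)$ put $2B:=B_{2R}(y)$ and $\phi(x):=\phi_0(\frac{x-y}R)$. We need the following case of Ehrling's inequality on $2B$: for $\ell\in\{p,q\}$, $\delta>0$ and $v\in W^{1,\ell}(2B)$,
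\begin{equation}\label{ehrling}
\|v\|_{\chi\ell}^\ell\le\delta\|RDv\|_\ell^\ell+c_\delta\Big(\fint_{2B}v^2\phi\,dx\Big)^{\frac\ell2}.
\end{equation}
To see this, scale to $R=1$. If \eqref{ehrling} failed for some $\delta$, there would be a bounded sequence $v_k$ in $W^{1,\ell}(2B)$ with $\|v_k\|_{\chi\ell}=1$ and $\int v_k^2\phi\,dx\to0$. Since $\chi<\frac n{n-1}$, the Rellich--Kondrachov theorem gives a subsequence converging in $L^{\chi\ell}$ and almost everywhere. Its limit has norm one, but it vanishes by Fatou's lemma, because $\phi>0$ in $2B$.

For $2B\Subset\Omega$ we define
\[
\bar u(t):=\fint_{2B}u\phi\,dx,\qquad v:=\frac{u-\bar u(t)}R,\qquad N(t):=\Big(\fint_{2B}v^2\phi\,dx\Big)^{\frac12}.
\]
By \eqref{holder}, $\|v\|_s\le cR^{-\sigma}$. Also, $\bar u(t)$ minimizes $k\mapsto\int(u-k)^2\phi\,dx$, and the Sobolev conjugate of $\theta p=\frac{2n}{n+2}$ is $2$. The Sobolev--Poincar\'e inequality therefore gives the second of the bounds
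\begin{equation}\label{N}
N(t)\le cR^{-\sigma},\qquad N(t)\le c\|Du(\cdot,t)\|_{\theta p}\qquad\text{for a.e. }t.
\end{equation}

\begin{lemma}\label{lem:ode}
The function $N^2$ is locally absolutely continuous in $(0,T)$. For $\delta\in(0,1]$ and almost every $t$,
\[
R^2(N^2)'(t)+\frac1c\fint_Bf\,dx\le\fint_{2B}(\delta f+cg)\,dx+c_\delta H\big((y,t),N(t)\big).
\]
\end{lemma}

\begin{proof}
We have $R^2N^2=\fint_{2B}u^2\phi\,dx-\bar u^2$. Test the identity of Lemma \ref{lem:identity} and the equation $u_t=\dv V$ with $\phi(x)\psi(t)$, $\psi\in C_0^\infty(0,T)$. This shows that the continuous functions $\fint_{2B}u^2\phi\,dx$ and $\bar u$ are locally absolutely continuous, and that
\[
\frac{R^2}2(N^2)'+\fint_{2B}\phi\,V\cdot Du\,dx=-\fint_{2B}(u-\bar u)V\cdot D\phi\,dx\le c\fint_{2B}|V||v|\,dx.
\]
Since $\phi\ge\frac1c$ in $B$, \eqref{young} gives
\[
R^2(N^2)'+\frac1c\fint_Bf\,dx\le\fint_{2B}\Big(\frac\delta2f+cg+c_\delta H(z,|v|)\Big)\,dx.
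\]
Fix $t$ and let $a^-:=\inf_{2B}a(\cdot,t)$, so that $a(\cdot,t)\le a^-+cR^\alpha$ in $2B$. By \eqref{holder} and \eqref{gap},
\[
R^\alpha\|v\|_q^q\le R^\alpha\|v\|_s^{q-p}\|v\|_{\chi p}^p\le c\|v\|_{\chi p}^p.
\]
Now apply \eqref{ehrling} with a parameter $\delta'$, for $\ell=p$ and, if $a^->0$, for $\ell=q$. Since $RDv=Du$, we obtain
\[
\fint_{2B}H(z,|v|)\,dx\le c\|v\|_{\chi p}^p+a^-\|v\|_q^q\le c\delta'\fint_{2B}f\,dx+c_{\delta'}(N^p+a^-N^q).
\]
The lemma follows on taking $\delta'$ small in terms of $\delta$.
\end{proof}

\subsection{Intrinsic cylinders}
Fix a level
\[
\Lambda\ge b_0:=1+\|a\|_{L^\infty(\Omega_T)}+\diam(\Omega)^\alpha.
\]
For $w=(x_w,t_w)\in\Omega_T$ and $\rho>0$, define positive numbers $b$, $\lambda$, $R$, $\tau$ by
\begin{equation}\label{param}
b=a(w)+\rho^\alpha,\qquad\lambda^p+b\lambda^q=\Lambda,\qquad R=\lambda^{\frac{p-2}2}\rho,\qquad\tau=\frac{\lambda^p\rho^2}\Lambda=\frac{\lambda^2R^2}\Lambda.
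\end{equation}
The intrinsic cylinder and its dilates are
\[
G_\rho(w):=B_R(x_w)\times(t_w-\tau,t_w+\tau),\quad kG_\rho(w):=B_{kR}(x_w)\times(t_w-k^2\tau,t_w+k^2\tau).
\]
A direct computation gives
\begin{equation}\label{volume}
|G_\rho(w)|=\frac{\lambda^\mu}\Lambda|Q_\rho(w)|.
\end{equation}
If $\rho\le\diam(\Omega)$, then $1+b\le b_0$, and hence
\begin{equation}\label{inside}
\lambda^q\ge\frac\Lambda{b_0}\ge1,\qquad kG_\rho(w)\subset Q_{k\rho}(w).
\end{equation}

\begin{lemma}\label{lem:geometry}
\emph{(i)} For $k\ge1$ we have $kG_\rho(w)\subset G_{k^2\rho}(w)$ and $|G_{k\rho}(w)|\le k^{n+2}|G_\rho(w)|$. In particular, $G_\rho(w)$ increases with $\rho$.

\emph{(ii)} There is $\kappa=\kappa(\data)\ge4$ with the following property. If $\rho'\le2\rho\le\diam(\Omega)$ and $2G_{\rho'}(w')$ meets $2G_\rho(w)$, then $w'\in G_{\kappa\rho}(w)$.
\end{lemma}

\begin{proof}
Suppose that $b\le b'\le kb$ and $\lambda'^p+b'\lambda'^q=\Lambda$. Then
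\begin{equation}\label{lambda}
k^{-1}\lambda^p\le\lambda'^p\le\lambda^p,
\end{equation}
since $\xi^p+b'\xi^q$ is at most $\Lambda$ at $\xi=k^{-1/p}\lambda$ and at least $\Lambda$ at $\xi=\lambda$.

(i) Replacing $\rho$ by $k\rho$ multiplies $b$ by a factor in $[1,k]$. By \eqref{lambda}, $\lambda$ does not increase, while $R$ and $\tau$ are multiplied by at least $k$. This and \eqref{volume} give both claims.

(ii) By \eqref{inside}, $d(w,w')\le6\rho$, so $a(w')+(2\rho)^\alpha$ and $a(w)+\rho^\alpha$ are comparable. By \eqref{lambda}, the spatial radius and the height of $G_{2\rho}(w')$ are comparable to those of $G_\rho(w)$. Since $G_{\rho'}(w')\subset G_{2\rho}(w')$, it follows that $w'\in cG_\rho(w)\subset G_{c^2\rho}(w)$.
\end{proof}

\section{\bf Stopping time argument}\label{sec3}

Fix $Q_{2r}(z_0)\subset\Omega_T$. We omit the center $z_0$ from now on. Set $m:=\frac{q(n+2)}\mu$ and
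\begin{equation}\label{Lambda0}
\lambda_0^\mu:=\fint_{Q_{2r}}(f+g+1)\,dz,\qquad\Lambda_0:=b_0(4\kappa)^m\lambda_0^q,\qquad r_j:=(1+2^{-j})r.
\end{equation}

\begin{lemma}\label{lem:stop}
Let $j\ge0$ and $\Lambda>2^{jm}\Lambda_0$. For almost every $w\in Q_{r_{j+1}}$ with $f(w)>\Lambda$, there is $\rho=\rho_w\in(0,r/\kappa)$ such that $Q_{\kappa\rho}(w)\subset Q_{r_j}$ and
\begin{equation}\label{stop}
\fint_{G_\rho(w)}(f+g)\,dz=\Lambda,\qquad\int_{G_{\kappa\rho}(w)}f\,dz\le\kappa^{n+2}\Lambda|G_\rho(w)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_*:=r_j-r_{j+1}=2^{-j-1}r$, so that $Q_{\rho_*}(w)\subset Q_{r_j}$. The function $A(\rho):=\fint_{G_\rho(w)}(f+g)\,dz$ is continuous on $(0,\rho_*]$. By \eqref{volume} and \eqref{inside}, $G_\rho(w)$ is a subset of $Q_\rho(w)$ of measure at least $|Q_\rho(w)|/\Lambda$. Hence $A(0+)=(f+g)(w)>\Lambda$ if $w$ is a Lebesgue point of $f+g$ with respect to the cylinders $Q_\rho(w)$, which is true for almost every $w$.

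For $\rho\in[\rho_*/\kappa,\rho_*]$ we have $2r/\rho\le2^{j+2}\kappa$, while $\lambda^q\ge\Lambda/b_0>(2^{j+2}\kappa)^m\lambda_0^q$. Thus \eqref{volume} gives
\[
A(\rho)\le\Lambda\Big(\frac{2r}\rho\Big)^{n+2}\Big(\frac{\lambda_0}\lambda\Big)^\mu<\Lambda.
\]
Let $\rho_w$ be the largest $\rho\in(0,\rho_*]$ with $A(\rho)=\Lambda$. Then $\kappa\rho_w<\rho_*$ and $A(\kappa\rho_w)<\Lambda$, and \eqref{stop} follows from Lemma \ref{lem:geometry}(i).
\end{proof}

\section{\bf Reverse H\"older inequality}\label{sec4}

In this section $G=G_\rho(w)$ is a cylinder given by Lemma \ref{lem:stop}, and $b,\lambda,R,\tau$ are as in \eqref{param}. We have $2G\subset Q_{2\rho}(w)\Subset\Omega_T$. Since $2G\subset G_{\kappa\rho}(w)$, \eqref{stop} implies
\begin{equation}\label{upper}
\fint_{2G}f\,dz\le c\Lambda.
\end{equation}

\begin{lemma}\label{lem:RH}
We have
\[
\Lambda\le c\left(\fint_{2G}f^\theta\,dz\right)^{\frac1\theta}+c\fint_{2G}g\,dz.
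\]
\end{lemma}

\begin{proof}
Define $\eta$ by $\eta\Lambda=(\fint_{2G}f^\theta\,dz)^{1/\theta}+\fint_{2G}g\,dz$. We must show that $\eta\ge\frac1c$, so we may assume $\eta\le1$. Let $N$ be the function associated with $B=B_R(x_w)$, and set
\[
\xi:=\fint_{t_w-4\tau}^{t_w+4\tau}N(t)\,dt,\qquad a^-:=\inf_{2G}a.
\]

\emph{Step 1: the time average of $N$.} By \eqref{N} and H\"older's inequality, $\xi\le cR^{-\sigma}$ and $\xi^{\theta\ell}\le c\fint_{2G}|Du|^{\theta\ell}\,dz$ for $\ell\in\{p,q\}$. Hence
\[
\xi^p+a^-\xi^q\le c\eta\Lambda.
\]
Since $\rho^\alpha=\lambda^\beta R^\alpha$, $\lambda^p\le\Lambda$ and $\beta\le\frac p2$, \eqref{gap} gives
\[
\rho^\alpha\xi^q=\lambda^\beta\big(R^\alpha\xi^{q-p+\beta}\big)\xi^{p-\beta}\le c\Lambda^{\frac\beta p}(\eta\Lambda)^{1-\frac\beta p}\le c\eta^{\frac12}\Lambda.
\]
As $b\le a^-+c\rho^\alpha$, we conclude that
\[
\min\Big\{\Big(\frac\xi\lambda\Big)^p,\Big(\frac\xi\lambda\Big)^q\Big\}\Lambda\le\xi^p+b\xi^q\le c\eta^{\frac12}\Lambda.
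\]
Because $1<p<q\le3$, this implies
\begin{equation}\label{small}
\xi\le c\eta^{\frac16}\lambda.
\end{equation}

\emph{Step 2: integration in time.} Choose $t_1\in(t_w-4\tau,t_w-\tau)$ with $N(t_1)\le3\xi$. Put $J:=[t_1,t_w+\tau]$ and $S:=\lambda^{-1}\max_JN<\infty$. For $t\in J$ we have $a(x_w,t)\le cb$. Since $p-1$ and $q-1$ lie in $(0,2]$,
\[
H\big((x_w,t),N(t)\big)\le c\big(N(t)^p+bN(t)^q\big)\le c\Lambda(1+S^2)\frac{N(t)}\lambda.
\]
Integrate the inequality of Lemma \ref{lem:ode} from $t_1$ to a maximum point of $N$ in $J$, and also from $t_1$ to $t_w+\tau$. Add the results, divide by $R^2\lambda^2=\tau\Lambda$, and use \eqref{upper}. This gives
\[
S^2+\frac1\Lambda\fint_Gf\,dz\le c\Big(\frac{\xi^2}{\lambda^2}+\delta+\eta\Big)+c_\delta(1+S^2)\frac\xi\lambda.
\]
By \eqref{stop}, $\frac1\Lambda\fint_Gf\,dz\ge1-2^{n+2}\eta$. Together with \eqref{small}, we arrive at
\[
1+S^2\le c\delta+c_\delta(1+S^2)\eta^{\frac16}.
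\]
Choosing $\delta$ with $c\delta=\frac12$ and dividing by $1+S^2$, we obtain $\eta\ge\frac1c$.
\end{proof}

We will use this estimate in the following form.

\begin{lemma}\label{lem:level}
There is $M=M(\data)\ge2^{m/2}$ such that
\[
\Lambda|G|\le c\int_{2G\cap\{\Lambda/M<f\le M\Lambda\}}f\,dz+c\int_{2G\cap\{g>\Lambda/M\}}g\,dz.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:RH} implies $1\le c\fint_{2G}[(f/\Lambda)^\theta+g/\Lambda]\,dz$. For $\xi\ge0$ and $M\ge1$,
\[
\xi^\theta\le M^{-\theta}+M^{\theta-1}\xi+M\xi\,\mathbf 1_{\{1/M<\xi\le M\}},\qquad\xi\le M^{-1}+\xi\,\mathbf 1_{\{\xi>1/M\}}.
\]
Apply these to $f/\Lambda$ and $g/\Lambda$, respectively. By \eqref{upper}, the terms without indicator functions contribute at most $c(M^{-\theta}+M^{\theta-1})$. This is at most $\frac12$ for large $M$, so they can be absorbed.
\end{proof}

\section{\bf Proof of the main results}\label{sec5}

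\subsection{Vitali type covering argument}
For $j\ge0$, put $\Lambda_j:=M^{2j}\Lambda_0$ and
\[
E_j:=Q_{r_j}\cap\{f>\Lambda_j\},\qquad Y_j:=\int_{E_j}f\,dz,\qquad Z_j:=\int_{Q_{2r}\cap\{g>\Lambda_j\}}g\,dz.
\]
Fix $j$ and work at the level $\Lambda=M\Lambda_j>2^{jm}\Lambda_0$. Lemma \ref{lem:stop} assigns a radius $\rho_w$ to almost every $w\in E_{j+1}$.

We make the usual Vitali selection. For $i=0,1,\dots$ in turn, consider the cylinders $2G_{\rho_w}(w)$ with $2^{-i-1}r<\rho_w\le2^{-i}r$ that miss all those selected earlier, and select a maximal disjoint subfamily of them. We obtain countably many $G_k=G_{\rho_k}(w_k)$ such that the $2G_k$ are disjoint subsets of $Q_{r_j}$, and every $2G_{\rho_w}(w)$ meets some $2G_k$ with $\rho_w\le2\rho_k$. By Lemma \ref{lem:geometry}(ii), the cylinders $G_{\kappa\rho_k}(w_k)$ cover $E_{j+1}$ up to a null set.

Now $E_{j+1}\subset E_j$ and $Q_{r_j}\cap\{\Lambda/M<f\le M\Lambda\}\subset E_j\setminus E_{j+1}$. Hence \eqref{stop} and Lemma \ref{lem:level} give
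\[
Y_{j+1}\le\kappa^{n+2}\sum_k\Lambda|G_k|\le c(Y_j-Y_{j+1})+cZ_j.
\]
Therefore, with $\vartheta:=\frac c{c+1}<1$,
\begin{equation}\label{decay}
Y_{j+1}\le\vartheta Y_j+Z_j\qquad\text{for all }j\ge0.
\end{equation}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
Choose $\varepsilon_0=\varepsilon_0(\data)\in(0,1)$ with $M^{2\varepsilon_0}\vartheta<1$, and let $0<\varepsilon<\varepsilon_0$. The weights $\omega_j:=\Lambda_{j+1}^\varepsilon-\Lambda_j^\varepsilon$ satisfy $\omega_{j+1}=M^{2\varepsilon}\omega_j$. By \eqref{decay}, for every integer $l\ge0$,
\[
\sum_{j=0}^l\omega_jY_j\le\omega_0Y_0+M^{2\varepsilon_0}\sum_{j=0}^l\omega_j(\vartheta Y_j+Z_j).
\]
These sums are finite, so we may absorb the terms $\vartheta Y_j$ and let $l\to\infty$:
\[
\sum_{j\ge0}\omega_jY_j\le c\Lambda_0^\varepsilon Y_0+c\sum_{j\ge0}\omega_jZ_j.
\]
For $\xi\ge0$, telescoping gives
\[
\xi^\varepsilon-\Lambda_0^\varepsilon\le\sum_{j:\,\Lambda_j<\xi}\omega_j\le M^2\xi^\varepsilon.
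\]
We use the left inequality with $\xi=f(z)$ and the right one with $\xi=g(z)$. Since $Q_r\subset Q_{r_j}$ for all $j$,
\[
\int_{Q_r}f^{1+\varepsilon}\,dz\le\Lambda_0^\varepsilon\int_{Q_r}f\,dz+\sum_{j\ge0}\omega_jY_j\le c\Lambda_0^\varepsilon\int_{Q_{2r}}f\,dz+c\int_{Q_{2r}}g^{1+\varepsilon}\,dz.
\]
By \eqref{Lambda0}, $\Lambda_0^\varepsilon\le cb_0\lambda_0^{q\varepsilon}$. This proves Theorem \ref{thmA}; the final constant depends on $\|a\|_{L^\infty(\Omega_T)}$ only through the factor $b_0$.

Under the hypotheses of Theorem \ref{thmB}, \eqref{main} holds by \eqref{compare}. Put
\[
X:=\fint_{Q_{2r}}f\,dz,\qquad W:=\fint_{Q_{2r}}(g+1)^{1+\varepsilon}\,dz\ge1,\qquad \gamma:=\frac q\mu=\frac{2q}{p(n+2)-2n}>1.
\]
H\"older's inequality gives $\lambda_0^\mu\le X+W^{\frac1{1+\varepsilon}}$, and $\frac{1+\gamma\varepsilon}{1+\varepsilon}\le \gamma$. So Theorem \ref{thmA} yields
\[
\fint_{Q_r}f^{1+\varepsilon}\,dz\le C\big(X+W^{\frac1{1+\varepsilon}}\big)^{1+\gamma\varepsilon}+CW\le CX^{1+\gamma\varepsilon}+CW^\gamma,
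\]
with $C=C(\data,\|a\|_{L^\infty(\Omega_T)})$. This is Theorem \ref{thmB}.\qed

\end{document}
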